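\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\erfc{\operatorname{erfc}}

\begin{document}

\title[Transition region expansions by telescoping]{A short proof of the transition region expansions for the incomplete gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two transition region expansions of Nemes and Olde Daalhuis for the normalised incomplete gamma function, in the full sector $|\arg a|\le\pi-\delta$. The original proof starts from Temme's uniform expansions. Here we observe that $Q(a,a+\tau a^{1/2})$ changes by an elementary amount when $a$ is replaced by $a+1$, and we add up these changes. One argument gives both expansions, and the only asymptotic result that it quotes is Stirling's series.
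\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

The normalised incomplete gamma function $Q(a,z)=\Gamma(a,z)/\Gamma(a)$ gives the tails of the gamma, $\chi^2$ and Poisson distributions. For large positive $a$, it falls from nearly $1$ to nearly $0$ as $z$ crosses an interval about $a$ whose length is of order $a^{1/2}$. Nemes and Olde Daalhuis \cite[Theorem 1.1]{NOD19} described this transition to all orders, for complex values of the variables, as follows.

\begin{theorem}\label{thm}
Fix $0<\delta<\pi$, and let $a\to\infty$ in the sector $|\arg a|\le\pi-\delta$. Then, uniformly for $\tau$ in any bounded subset of $\mathbb{C}$,
\begin{equation}\label{first}
Q\left(a,a+\tau a^{\frac12}\right)\sim\tfrac12\erfc\left(2^{-\frac12}\tau\right)+\frac{\e^{-\tau^2/2}}{\sqrt{2\pi a}}\sum_{n=0}^\infty\frac{C_n(\tau)}{a^{n/2}}
\end{equation}
and
\begin{multline}\label{second}
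\frac{\e^{\pm\pi\im a}}{2\im\sin(\pi a)}Q\left(-a,(a+\tau a^{\frac12})\e^{\pm\pi\im}\right)\\
\sim\pm\tfrac12\erfc\left(\pm2^{-\frac12}\im\tau\right)-\frac{\im\e^{\tau^2/2}}{\sqrt{2\pi a}}\sum_{n=0}^\infty\frac{(-\im)^nC_n(\im\tau)}{a^{n/2}}.
\end{multline}
Each $C_n$ is a polynomial of degree $3n+2$, and $C_n(-\tau)=(-1)^nC_n(\tau)$. These polynomials are determined by $C_0(\tau)=\frac13\tau^2-\frac13$ and
\begin{equation}\label{rec}
C_n+\tau C_n'-C_n''=\tau(\tau^2-2)C_{n-1}-(2\tau^2-1)C_{n-1}'+\tau C_{n-1}'',\qquad n\ge1.
\end{equation}
\end{theorem}

Throughout, $\Gamma(a,z)=\int_z^{+\infty}t^{a-1}\e^{-t}\,\d t$ is taken on the Riemann surface of the logarithm, with the path ending along $\arg t=0$. The argument of $a+\tau a^{1/2}$ is the one close to $\arg a$. At integer values of $a$, the left-hand side of \eqref{second} is defined by continuity.

The purpose of this paper is to give a simpler proof of Theorem \ref{thm}. We hold $\tau$ fixed and move $a$ to infinity in unit steps, to the right for \eqref{first} and, after replacing $a$ by $-a$, to the left for \eqref{second}. The limit is the error function term, by dominated convergence. The change in one step is $\e^{-\tau^2/2}$ times a series in $a^{-1/2}$ with polynomial coefficients, by Taylor's theorem. Summing the steps proves the theorem. The width of the sector enters the summation only through the inequality \eqref{sector}. From the literature we need just the reflection formula for the gamma function and Stirling's series.

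Since $\tau$ stays fixed, the same proof allows it to be large.

\begin{proposition}\label{prop}
Fix $N\ge0$ and $K>0$. The error made by stopping the series in \eqref{first} after $N$ terms is
\[
\e^{-\tau^2/2}\,\mathcal{O}\left((1+|\tau|)^{3N+2}|a|^{-(N+1)/2}\right)
\]
as $a\to\infty$ in $|\arg a|\le\pi-\delta$, uniformly for $|\tau|\le K|a|^{1/6}$. The same holds for \eqref{second}, with $\e^{\tau^2/2}$ in place of $\e^{-\tau^2/2}$.
\end{proposition}

This estimate is also contained in \cite[\S3]{NOD19}. It shows that \eqref{first} and \eqref{second} remain generalised asymptotic expansions when $\tau=\mathcal{O}(|a|^\mu)$ with $\mu<\frac16$, which is \cite[Proposition 1.2]{NOD19}.

Section \ref{history} reviews earlier work and names the sources of our method. Section \ref{proof} contains the whole proof of Theorem \ref{thm}, and Section \ref{large} adds the estimates needed for Proposition \ref{prop}.

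\section{Historical overview}\label{history}

Error function approximations in the transition region go back to Tricomi \cite{Tricomi50}. Pagurova \cite{Pagurova65} found the first several terms of \eqref{first} for real variables, and Paris \cite{Paris02} gave related expansions of the non-normalised functions in the right half-plane. Temme \cite{Temme79,Temme96} obtained expansions that are uniform in $\lambda=z/a$. To reach the sector $|\arg a|\le\pi-\delta$, he studied the conformal map $\lambda\mapsto\eta=(2(\lambda-1-\log\lambda))^{1/2}$, located the singularities of its inverse, and rotated the path of an integral having a pole near a saddle point.

The proof of Theorem \ref{thm} in \cite{NOD19} takes both of Temme's expansions as given. It substitutes $\lambda=1+\tau a^{-1/2}$ and re-expands the error function, the exponential and the coefficients, with remainder estimates. A further comparison identifies the polynomials in \eqref{second} with those in \eqref{first}. The proof below needs neither Temme's results nor these re-expansions. Nemes \cite{Nemes24} later determined the behaviour of $C_n(\tau)$ for large $n$, taking \eqref{first} as known. We are not aware of another proof of the full theorem.

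Several of our ingredients have appeared before. Summing unit differences is the classical way to obtain Stirling's formula in the cut plane from Gudermann's series; see Stieltjes \cite{Stieltjes89} and Remmert \cite[Ch.~2, \S4]{Remmert98}. The closest use of this idea for $Q$ known to us is by Sun, Hu and Sun \cite{SHS23}. They computed the difference \eqref{step} below for $a>0$ and $\tau=0,\pm1$, and combined its sign with the central limit theorem to prove inequalities for the gamma distribution. Temme \cite[end of \S3]{Temme96} remarked that his two expansions pass into one another formally, up to the factor $1-\e^{\pm2\pi\im a}$ that appears in \eqref{G}. The derivation of \eqref{rec} from a differential equation follows \cite{NOD19}, and the use of Cauchy's estimate in Section \ref{large} resembles that in \cite[\S2]{Nemes24}. Our contribution is to show that the unit differences yield the complete expansions, including the polynomial form of their coefficients, in the whole sector.

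\section{Proof of Theorem \ref{thm}}\label{proof}

We treat \eqref{first} and \eqref{second} together. For $m\in\{-1,0,1\}$, let $S_m$ be the sector $|\arg a-m\pi|\le\pi-\delta$ on the Riemann surface of the logarithm. Put
\begin{equation}\label{G}
G_0(a)=\Gamma(a),\qquad
G_{\pm1}(a)=\left(1-\e^{\pm2\pi\im a}\right)\Gamma(a)=\mp\frac{2\pi\im\,\e^{\pm\pi\im a}}{\Gamma(1-a)},
\end{equation}
where the last equality is the reflection formula. In each case $G_m(a+1)=aG_m(a)$. Define
\[
F_m(a,\tau)=\frac{\Gamma(a,a+\tau a^{1/2})}{G_m(a)},\qquad
g_m(a)=\frac{\sqrt{2\pi}\,a^{a-1/2}\e^{-a}}{G_m(a)},\qquad
\varphi(\tau)=\frac{\e^{-\tau^2/2}}{\sqrt{2\pi}}.
\]
We shall show that there are polynomials $C_n$, independent of $m$, such that
\begin{equation}\label{goal}
F_m(a,\tau)\sim\tfrac12\erfc\left(2^{-\frac12}\tau\right)+\varphi(\tau)\sum_{n=0}^\infty\frac{C_n(\tau)}{a^{(n+1)/2}}
\end{equation}
as $a\to\infty$ in $S_m$, uniformly for bounded $\tau$.

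Stirling's series \cite[Eq.~5.11.1]{DLMF} states that
\begin{equation}\label{stirling}
\log g_m(a)\sim-\sum_{n=1}^\infty\frac{B_{2n}}{2n(2n-1)a^{2n-1}},\qquad a\to\infty\text{ in }S_m,
\end{equation}
for $m=0$, where the $B_{2n}$ are the Bernoulli numbers. By \eqref{G} we have $g_{\pm1}(a)=1/g_0(a\e^{\mp\pi\im})$. Since the series is odd in $a$, \eqref{stirling} holds for $m=\pm1$ as well.

We also need the elementary function
\begin{equation}\label{w}
w(\varepsilon,s)=\exp\left(-\int_0^s\frac{u\,\d u}{1+\varepsilon u}\right)
=\exp\left(-\frac{s^2}{2}+\frac{\varepsilon s^3}{3}-\frac{\varepsilon^2s^4}{4}+\cdots\right),
\end{equation}
the series being valid for $|\varepsilon s|<1$. For $\varepsilon\ne0$ it equals $(1+\varepsilon s)^{1/\varepsilon^2}\e^{-s/\varepsilon}$, so that
\begin{equation}\label{subst}
t^a\e^{-t}=a^a\e^{-a}w(a^{-1/2},s)\qquad\text{when }t=a+sa^{1/2}.
\end{equation}

We begin with the effect of one step in $a$. Let $\varepsilon=a^{-1/2}$ and $z=a+\tau a^{1/2}$. Replacing $a$ by $a+1$ moves $z$ to $z_1=a+(\tau+h)a^{1/2}$, where
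\[
h=\varepsilon+\tau\left(\sqrt{1+\varepsilon^2}-1\right).
\]
Integration by parts gives
\[
\Gamma(a+1,z_1)=a\Gamma(a,z)+z^a\e^{-z}-\int_z^{z_1}t^a\e^{-t}\,\d t.
\]
Dividing by $G_m(a+1)=aG_m(a)$ and using \eqref{subst}, we obtain
\begin{equation}\label{step}
F_m(a+1,\tau)-F_m(a,\tau)=\varphi(\tau)g_m(a)H(\varepsilon,\tau),
\end{equation}
where
\[
H(\varepsilon,\tau)=\e^{\tau^2/2}\left(\varepsilon w(\varepsilon,\tau)-h\int_0^1w(\varepsilon,\tau+vh)\,\d v\right).
\]
For bounded $\tau$, the function $H$ is holomorphic and bounded in a fixed disc about $\varepsilon=0$. By \eqref{w}, the logarithm of $\e^{\tau^2/2}w(\varepsilon,\tau+vh)$ is a power series in $\varepsilon$ without constant term, whose coefficients are polynomials in $\tau$ and $v$. Hence the Taylor coefficients of $H$ are polynomials in $\tau$. Moreover,
\begin{equation}\label{cancel}
h=\varepsilon\left(1+\tfrac12\tau\varepsilon+\mathcal{O}(|\varepsilon|^2)\right),\qquad
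\int_0^1\frac{w(\varepsilon,\tau+vh)}{w(\varepsilon,\tau)}\,\d v=1-\tfrac12\tau\varepsilon+\mathcal{O}(|\varepsilon|^2),
\end{equation}
and so $H=\mathcal{O}(|\varepsilon|^3)$. It follows from \eqref{stirling} and \eqref{step} that
\begin{equation}\label{stepexp}
F_m(a+1,\tau)-F_m(a,\tau)\sim\varphi(\tau)\sum_{n=0}^\infty\frac{p_n(\tau)}{a^{(n+3)/2}}
\end{equation}
as $a\to\infty$ in $S_m$, uniformly for bounded $\tau$, with polynomials $p_n$ that do not depend on $m$.

Next we find the limit after many steps. Put $\omega=(-1)^m$. We claim that, for fixed $a\in S_m$ and fixed $\tau$,
\begin{equation}\label{limit}
\lim_{k\to+\infty}F_m(a+k\omega,\tau)=\tfrac12\erfc\left(2^{-\frac12}\tau\right).
\end{equation}
Let $\kappa=k\e^{m\pi\im}$ and $\varepsilon_k=\kappa^{-1/2}$. In the integral defining $F_m(a+\kappa,\tau)$, we integrate from the lower limit straight to $\kappa$, and then along the ray $t=\kappa+s\kappa^{1/2}$, $s\ge0$. For $m=0$ the ray lies on the positive real axis. For $m=\pm1$ it is vertical, and it may be used once $k>\Re a$, because $t^{a+\kappa-1}\e^{-t}=\mathcal{O}(|t|^{\Re a-k-1})$ on large arcs joining it to the positive real axis. By \eqref{subst},
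\[
F_m(a+\kappa,\tau)=\frac{\kappa^{a+\kappa-1/2}\e^{-\kappa}}{G_m(a+\kappa)}\int_{\tau_k}^{+\infty}(1+\varepsilon_ks)^{a-1}w(\varepsilon_k,s)\,\d s,
\]
where $\tau_k=a\varepsilon_k+\tau(1+a/\kappa)^{1/2}\to\tau$. The factor in front tends to $1/\sqrt{2\pi}$ by \eqref{stirling}, and the integrand tends to $\e^{-s^2/2}$ locally uniformly in $s$. For $s\ge0$ we have $|(1+\varepsilon_ks)^{a-1}|\le\e^{\pi|a|/2}(1+s)^{|a|}$ and
\[
|w(\varepsilon_k,s)|=\begin{cases}(1+s/\sqrt k)^k\e^{-s\sqrt k},&m=0,\\ (1+s^2/k)^{-k/2},&m=\pm1.\end{cases}
\]
Both expressions decrease as $k$ increases, since in \eqref{w} the real part of $1/(1+\varepsilon_ku)$ is $1/(1+u/\sqrt k)$ or $1/(1+u^2/k)$. Fixing $k_0>|a|+1$, we see that for $k\ge k_0$ the integrand is bounded by a fixed multiple of $(1+s)^{|a|-k_0}$. Dominated convergence proves \eqref{limit}.

We now add up the steps. By the binomial theorem,
\[
(a+1)^{-(n+1)/2}-a^{-(n+1)/2}=-\frac{n+1}{2}\,a^{-(n+3)/2}+\cdots,
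\]
and the leading coefficient is not zero. We may therefore choose polynomials $C_0,C_1,\ldots$ successively so that, as formal series in $a^{-1/2}$,
\[
\sum_{n=0}^\infty C_n(\tau)\left((a+1)^{-(n+1)/2}-a^{-(n+1)/2}\right)=\sum_{n=0}^\infty\frac{p_n(\tau)}{a^{(n+3)/2}}.
\]
Fix $N\ge0$, and let $R_N(a)$ be the error in \eqref{goal} when the series is stopped after $N$ terms. By \eqref{stepexp} and the choice of the $C_n$,
\begin{equation}\label{Rstep}
R_N(a+1)-R_N(a)=\mathcal{O}\left(|a|^{-(N+3)/2}\right)
\end{equation}
for large $a\in S_m$, uniformly for bounded $\tau$. By \eqref{limit}, $R_N(a+k\omega)\to0$ as $k\to+\infty$. If $a\in S_m$ and $k\ge0$, then $a+k\omega\in S_m$, and the law of cosines gives
\begin{equation}\label{sector}
|a+k\omega|\ge(|a|+k)\sin(\delta/2).
\end{equation}
Consequently,
\begin{align*}
|R_N(a)|&\le\sum_{k=0}^\infty\left|R_N(a+(k+1)\omega)-R_N(a+k\omega)\right|\\
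&=\mathcal{O}\left(\sum_{k=0}^\infty(|a|+k)^{-(N+3)/2}\right)=\mathcal{O}\left(|a|^{-(N+1)/2}\right).
\end{align*}
This proves \eqref{goal}. The case $m=0$ is \eqref{first}.

To identify the $C_n$, write $F=F_0$ and $\varepsilon=a^{-1/2}$, and let primes denote derivatives in $\tau$. By \eqref{subst}, $(1+\varepsilon\tau)F'$ is a constant multiple of $w(\varepsilon,\tau)$, whence
\begin{equation}\label{ode}
F''+\tau F'=-\varepsilon\left(\tau F''+F'\right).
\end{equation}
The expansion \eqref{goal} is uniform on every disc in the $\tau$-plane, so by Cauchy's formula it may be differentiated term by term. For any polynomial $C$,
\[
(\varphi C)''+\tau(\varphi C)'=-\varphi\,LC,\qquad \tau(\varphi C)''+(\varphi C)'=\varphi\,MC,
\]
where
\[
LC=C+\tau C'-C'',\qquad MC=\tau(\tau^2-2)C-(2\tau^2-1)C'+\tau C''.
\]
The first term in \eqref{goal} has derivative $-\varphi$. Comparing powers of $\varepsilon$ in \eqref{ode} thus gives $LC_0=\tau^2-1$ and $LC_n=MC_{n-1}$ for $n\ge1$, which is \eqref{rec}. Now
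\[
L\tau^j=(j+1)\tau^j-j(j-1)\tau^{j-2},\qquad M\tau^j=\tau^{j+3}-2(j+1)\tau^{j+1}+j^2\tau^{j-1}.
\]
Hence $L$ is a bijection of the space of polynomials that preserves degree and parity, while $M$ raises the degree by $3$ and reverses parity. Therefore $C_0=\frac13\tau^2-\frac13$, the recurrence determines each $C_n$, and by induction $C_n$ has degree $3n+2$ and the parity of $n$.

Finally, let $|\arg a|\le\pi-\delta$, so that $a\e^{\pm\pi\im}\in S_{\pm1}$. By \eqref{G}, the left-hand side of \eqref{second} equals $\pm F_{\pm1}(a\e^{\pm\pi\im},\pm\im\tau)$. We apply \eqref{goal} with $m=\pm1$. By parity,
\[
\pm\frac{C_n(\pm\im\tau)}{(a\e^{\pm\pi\im})^{(n+1)/2}}=\frac{(-\im)^{n+1}C_n(\im\tau)}{a^{(n+1)/2}},
\]
and \eqref{second} follows. \qed

\section{Proof of Proposition \ref{prop}}\label{large}

The limit \eqref{limit} was used only for fixed $\tau$, so it is enough to see how \eqref{Rstep} depends on $T=1+|\tau|$. By Theorem \ref{thm}, we may assume that $T$ is large. Let $a\in S_m$ and $|\tau|\le K|a|^{1/6}$. By \eqref{sector}, there is a constant $K_1$, depending only on $K$ and $\delta$, such that every point $b=a+k\omega$ with $k\ge0$ satisfies $|b|^{-1/2}\le K_1T^{-3}$.

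In the disc $|\varepsilon|\le2K_1T^{-3}$, the function $H$ is holomorphic, and \eqref{w} gives $\e^{\tau^2/2}w(\varepsilon,\tau)=\mathcal{O}(1)$. In this disc we also have $h=\varepsilon+\frac12\tau\varepsilon^2+\mathcal{O}(T|\varepsilon|^4)$, and $u/(1+\varepsilon u)=\tau+\mathcal{O}(T^2|\varepsilon|)$ on the segment from $\tau$ to $\tau+h$. Thus \eqref{cancel} holds with error terms $\mathcal{O}(T^2|\varepsilon|^2)$, and $\varepsilon^{-3}H=\mathcal{O}(T^2)$. By Cauchy's estimate, the $n$th Taylor coefficient of $\varepsilon^{-3}H$ is $\mathcal{O}(T^{3n+2})$, and the remainder after $N$ terms is $\mathcal{O}(T^{3N+2}|\varepsilon|^N)$ for $|\varepsilon|\le K_1T^{-3}$. Since $C_n$ has degree $3n+2$, the estimate \eqref{Rstep} becomes
\[
R_N(b+1)-R_N(b)=\varphi(\tau)\,\mathcal{O}\left(T^{3N+2}|b|^{-(N+3)/2}\right).
\]
Summing as before, we get $R_N(a)=\varphi(\tau)\,\mathcal{O}(T^{3N+2}|a|^{-(N+1)/2})$. The cases $m=0$ and $m=\pm1$ give the assertions for \eqref{first} and \eqref{second}, respectively. \qed

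\begin{thebibliography}{11}

\bibitem{Nemes24}
G. Nemes, Resurgence in the transition region: the incomplete gamma function, \emph{SIGMA} \textbf{20} (2024), Paper 026, 14 pp.

\bibitem{NOD19}
G. Nemes, A. B. Olde Daalhuis, Asymptotic expansions for the incomplete gamma function in the transition regions, \emph{Math. Comp.} \textbf{88} (2019), pp. 1805--1827; arXiv:1803.07841.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{Pagurova65}
V. I. Pagurova, An asymptotic formula for the incomplete gamma function, \emph{U.S.S.R. Comput. Math. and Math. Phys.} \textbf{5} (1965), pp. 162--166.

\bibitem{Paris02}
R. B. Paris, A uniform asymptotic expansion for the incomplete gamma function, \emph{J. Comput. Appl. Math.} \textbf{148} (2002), pp. 323--339.

\bibitem{Remmert98}
R. Remmert, \emph{Classical Topics in Complex Function Theory}, Graduate Texts in Mathematics \textbf{172}, Springer, New York, 1998.

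\bibitem{Stieltjes89}
T.-J. Stieltjes, Sur le d\'eveloppement de $\log\Gamma(a)$, \emph{J. Math. Pures Appl.} (4) \textbf{5} (1889), pp. 425--444.

\bibitem{SHS23}
P. Sun, Z.-C. Hu, W. Sun, The extreme values of two probability functions for the Gamma distribution, arXiv:2303.17487 (2023).

\bibitem{Temme79}
N. M. Temme, The asymptotic expansion of the incomplete gamma functions, \emph{SIAM J. Math. Anal.} \textbf{10} (1979), pp. 757--766.

\bibitem{Temme96}
N. M. Temme, Uniform asymptotics for the incomplete gamma functions starting from negative values of the parameters, \emph{Methods Appl. Anal.} \textbf{3} (1996), pp. 335--344.

\bibitem{Tricomi50}
F. G. Tricomi, Asymptotische Eigenschaften der unvollst\"andigen Gammafunktion, \emph{Math. Z.} \textbf{53} (1950), pp. 136--148.

\end{thebibliography}
\end{document}
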